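\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{mainthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cw}{\mathcal{C}^{\omega}}

\begin{document}

\title{A short proof of the H\"older regularity of differences of Brjuno functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Marmi proved that the Brjuno function and the symmetrized Brjuno function
of the by-excess continued fraction differ by a $1/2$-H\"older function, and they
extended this result to Brjuno functions with an exponent $\nu$. We give a short
self-contained proof, based on the subtractive Euclidean algorithm. It yields the
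H\"older exponent $\nu/2$ for $0<\nu<2$. At the endpoint $\nu=2$ the Lipschitz
continuity stated by Lee and Marmi is false, and the same proof gives the optimal
modulus of continuity $h\log(1/h)$.

The estimate behind the proof also applies to the odd, even and odd-odd continued
fractions. For the last two it gives H\"older continuity, which had been conjectured.
\end{abstract}

\maketitle

\section{Introduction}

An irrational number $x$ is a \emph{Brjuno number} if the denominators $Q_j$ of its
regular continued fraction satisfy $\sum_j Q_j^{-1}\log Q_{j+1}<\infty$. By theorems
of Brjuno and Yoccoz, these are exactly the $x$ for which every holomorphic germ
$e^{2\pi ix}z+O(z^2)$ is linearizable; see \cite{Yoc95}. Yoccoz expressed the
condition as the finiteness of a series along the orbit of $x$, and such a series
can be formed for any continued fraction map.

Fix $\nu>0$. Given a map $A$ of $(0,1)\setminus\Q$ into itself, put $\beta_{-1}=1$ and
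$\beta_j=xA(x)\cdots A^j(x)$. The \emph{$\nu$-Brjuno function} of $A$ is
\begin{equation}\label{eq:def}
\sum_{j=0}^\infty\beta_{j-1}^\nu\log\frac1{A^j(x)}
=\sum_{j=0}^\infty\beta_{j-1}^\nu\log\frac{\beta_{j-1}}{\beta_j}\in(0,\infty].
\end{equation}
The Gauss map $A_1(x)=\{1/x\}$ gives a function $B_{1,\nu}$, which we extend
$\Z$-periodically. The classical Brjuno function is $B_{1,1}$. It is infinite on a
dense set, yet its singularities depend little on the algorithm: Marmi, Moussa and
Yoccoz \cite{MMY97} showed that passing to the nearest-integer continued fraction
changes it by a $1/2$-H\"older function.

To state results of this kind for all $\nu$, we set, for $0<h\le1$,
\[
\omega(h)=\begin{cases}h^{\nu/2}&\text{if }0<\nu<2,\\
h\,(1+\log(1/h))&\text{if }\nu\ge2.\end{cases}
\]
We write $F\in\Cw$ if $F$ is bounded and $|F(x)-F(y)|\le C\omega(|x-y|)$ whenever
$0<|x-y|\le1$. For $\nu<2$ this is $\nu/2$-H\"older continuity. The identities below
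hold at every irrational number, with both sides possibly infinite.

\subsection{The by-excess continued fraction}
The by-excess map $A_0(x)=1-\{1/x\}$ gives the \emph{semi-Brjuno function}
$B_{0,\nu}$, also extended $\Z$-periodically. Luzzi, Marmi, Nakada and Natsui
\cite{LMNN10} proved that $B_{1,1}(x)-B_{0,1}(x)-B_{0,1}(-x)$ is bounded and
conjectured that it is $1/2$-H\"older. The conjecture was proved by Lee and Marmi
\cite[Theorem 1]{LM21}. Our main purpose is to give a simpler proof of their theorem.

\begin{mainthm}\label{main1}
For every $\nu>0$ there is a $\Z$-periodic function $R\in\Cw$ on $\R$ such that
\[
B_{0,\nu}(x)+B_{0,\nu}(-x)=B_{1,\nu}(x)+R(x)\qquad\text{for all }x\in\R\setminus\Q.
\]
In particular, $R$ is $\nu/2$-H\"older continuous for $0<\nu<2$. For $\nu\ge2$ it is
not Lipschitz, and the modulus $\omega$ is optimal.
\end{mainthm}

In \cite{LM21} the exponent $\nu/2$ is asserted for $0<\nu\le2$. The last sentence of
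Theorem~\ref{main1} shows that the case $\nu=2$ of that statement is false. The proof
given there needs an exponent strictly between $\nu/2$ and $\min\{\nu,1\}$, so it
does not reach this case.

That proof compares both sides with the nearest-integer Brjuno function. It relies on
the H\"older estimates of \cite{MMY97} for the associated functional equation, on a
signed variant of them, on a jump transformation of $A_0$, and on the regularity of a
sum of $\lfloor1/x\rfloor$ logarithms. The later paper \cite{BLM25} gives a short
proof of boundedness and refers to \cite{LM21} for H\"older continuity.

We use none of these tools. Start from $(a_0,b_0)=(x,1-x)$ and repeatedly subtract the
smaller entry from the larger. The three sequences $a_n$, $b_n$ and $\min\{a_n,b_n\}$
produce the three Brjuno functions of Theorem~\ref{main1}, so their series can be
subtracted term by term. The products $a_nb_n$ are $1$-Lipschitz functions of $x$ on
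the whole of $[0,1]$. We cut the series where $a_nb_n$ falls to the size of $|x-y|$,
and bound each part by an integral.

Cutting a series at the scale $|x-y|$ is the classical argument for the Weierstrass
and Takagi functions. It also underlies \cite[Section 4]{MMY97}, where the cut is
located by studying the branches containing $x$ and $y$. The relation between the
regular and by-excess expansions is classical as well; see \cite[Section 2]{LMNN10}.
Series over Farey intervals occur in \cite{Hat95} and, for the complex Brjuno
function, in \cite{MMY01}. The simplification here comes from using $a_nb_n$ as the
scale, together with a telescoping correction of the terms.

\subsection{The odd and the even continued fractions}
Let $B_{odd,\nu}$ and $B_{even,\nu}$ be the functions \eqref{eq:def} for the maps
$A_{odd}(x)=\operatorname{dist}(1/x,2\Z+1)$ and
$A_{even}(x)=\operatorname{dist}(1/x,2\Z)$. For the odd-odd continued fraction of
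\cite{KLL22} we take as definition the formula of \cite[Section 4.2]{LM21},
\[
B_{oo,\nu}(x)=(1+x)^\nu B_{even,\nu}\Big(\frac{1-x}{1+x}\Big),
\qquad x\in(0,1)\setminus\Q.
\]
We extend all three to even $2\Z$-periodic functions. The estimate that proves
Theorem~\ref{main1} also gives the other two main results of \cite{LM21}, in the
following form.

\begin{mainthm}\label{main2}
For every $\nu>0$ there is $R_{odd}\in\Cw$ with $B_{odd,\nu}=B_{1,\nu}+R_{odd}$ on
$\R\setminus\Q$. The function $R_{odd}$ is not Lipschitz.
\end{mainthm}

\begin{mainthm}\label{main3}
For every $\nu>0$ there is $R_{even}\in\Cw$ with
$B_{even,\nu}+2^{-\nu}B_{oo,\nu}=B_{1,\nu}+R_{even}$ on $\R\setminus\Q$.
\end{mainthm}

Thus $\nu=2$ must also be removed from the H\"older statement of
\cite[Theorem 2]{LM21}. In \cite[Theorem 3]{LM21} boundedness is stated with the
coefficient $1/2$ in place of $2^{-\nu}$. Since
$B_{oo,\nu}(x)\ge\log\frac{1+x}{1-x}$ on $(0,1)$, only one coefficient can give a
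bounded difference, so $1/2$ is correct only for $\nu=1$. In that case
Theorem~\ref{main3} gives the $1/2$-H\"older continuity conjectured in \cite{LM21},
although the period turns out to be $2$ rather than $1$.

Section~\ref{sec:semi} contains the whole proof of Theorem~\ref{main1}.
Sections~\ref{sec:odd} and \ref{sec:even} deduce Theorems~\ref{main2} and
\ref{main3} from the same estimate.

\section{The semi-Brjuno function}\label{sec:semi}

For a finite or infinite nonincreasing sequence of positive numbers, write
\[
L(u_0,u_1,u_2,\dots)=\sum_j u_j^\nu\log\frac{u_j}{u_{j+1}}.
\]
Repeating a term does not change $L$, and \eqref{eq:def} equals
$L(1,\beta_0,\beta_1,\dots)$.

\subsection{The subtractive algorithm}
The only Farey interval of generation $0$ is $[\frac01,\frac11]$. Cutting each
interval $I=[\frac{p_1}{q_1},\frac{p_2}{q_2}]$ of generation $n$ at its mediant
$\frac{p_1+p_2}{q_1+q_2}$ gives the intervals of generation $n+1$. By induction,
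$p_2q_1-p_1q_2=1$ and $q_1q_2\ge n+1$. For $x\in I$ put
\[
a_n=q_1x-p_1,\qquad b_n=p_2-q_2x,\qquad\text{so that}\qquad q_2a_n+q_1b_n=1.
\]
Then $(a_0,b_0)=(x,1-x)$, and $(a_{n+1},b_{n+1})$ is obtained from $(a_n,b_n)$ by
subtracting the smaller entry from the larger. If $x$ is irrational, both
denominators tend to infinity, so $a_n,b_n\to0$. Set
\[
M_n=\max\{a_n,b_n\},\quad m_n=\min\{a_n,b_n\},\quad r_n=m_n/M_n,\quad P_n=a_nb_n.
\]
At an endpoint $p/q$ of $I$ we have $\{a_n,b_n\}=\{0,1/q\}$ from either side. Hence
these four functions are continuous on $[0,1]$, with values in $[0,1]$.

We need three facts about $P_n$. First, the subtraction rule gives
\begin{equation}\label{eq:P1}
P_{n+1}=(1-r_n)P_n.
\end{equation}
Second, $P_n=(x-\frac{p_1}{q_1})(\frac{p_2}{q_2}-x)/|I|$ on $I$, so
\begin{equation}\label{eq:P2}
P_n\text{ is $1$-Lipschitz on }[0,1],\qquad
\tfrac12\operatorname{dist}(x,\partial I)\le P_n(x)\le\tfrac1{n+1}.
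\end{equation}
Third, $a_n'/a_n$ and $-b_n'/b_n$ are positive and their sum is
$q_1/a_n+q_2/b_n=1/P_n$. Therefore, outside a finite set,
\begin{equation}\label{eq:P3}
|M_n'|\le M_n/P_n,\qquad |r_n'|=r_n/P_n.
\end{equation}

\begin{lem}\label{le:seq}
For irrational $x\in(0,1)$,
\begin{gather*}
B_{1,\nu}(x)=L(1,x,m_0,m_1,\dots),\\
B_{0,\nu}(x)=L(1,a_0,a_1,\dots),\qquad B_{0,\nu}(-x)=L(1,b_0,b_1,\dots).
\end{gather*}
\end{lem}

\begin{proof}
Two consecutive terms $u>v$ of $(\beta_j)$ are followed by $d=v\{u/v\}$ for the map
$A_1$, and by $v-d$ for the map $A_0$.

If we start subtracting from the pair $\{u,v\}$, the smaller entry stays equal to $v$
until the pair becomes $\{v,d\}$. Since $(a_0,b_0)$ comes from $(x,1)$ by one
subtraction, the first formula follows.

Now suppose that $(a_n,b_n)=(v,u-v)$, as is the case for $n=0$ and $(u,v)=(1,x)$. The
first entry stays equal to $v$ until the pair is $(v,d)$. The next pair is $(v-d,d)$,
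which has the same form with $(u,v)$ replaced by $(v,v-d)$. The second formula follows
by induction, and the third by changing $x$ into $1-x$.
\end{proof}

\subsection{H\"older continuity}
Call a continuous function $f\colon[0,1]\to\R$ \emph{admissible} if $f(0)=0$ and,
outside a finite set, $f$ is $C^1$ and satisfies
\begin{equation}\label{eq:adm}
|f'(r)|\le K\log\frac1{1-r}
\end{equation}
for some constant $K$. Such a function belongs to $\Cw$, because the integral of
$\log\frac1{1-r}$ over an interval of length $h$ is at most $h(1+\log(1/h))$.

\begin{rmk}\label{rk:adm}
A continuous $f$ is admissible if it is smooth on $[0,\frac12]$ with $f(0)=f'(0)=0$,
and equals $k_1(r)+k_2(r)\log(1-r)$ on $[\frac12,1)$, where $k_1,k_2$ are smooth on
$[\frac12,1]$ and $k_2(1)=0$. Indeed, $f'(r)=O(r)$ on the first interval and
$f'(r)=O(|\log(1-r)|)$ on the second.
\end{rmk}

\begin{prop}\label{pr:main}
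Let $\mathcal F$ be a finite set of admissible functions. For $n\ge0$, let $\phi_n$ be
a continuous function on $[0,1]$ which, on each Farey interval of generation $n+1$,
equals $M_n^\nu f(r_n)$ for some $f\in\mathcal F$. Then $\sum_n\phi_n$ converges
absolutely. Its sum belongs to $\Cw$ and vanishes at $0$ and $1$.
\end{prop}

For Theorem~\ref{main1} the set $\mathcal F$ will have a single element.

\begin{proof}
All $\phi_n$ vanish at $0$ and $1$, since $r_n$ does. Let $\sigma=\min\{\nu/2,1\}$.
As $M_n,r_n\le1$, we have $M_n^\nu r_n\le(M_n^2r_n)^\sigma=P_n^\sigma$. Integrating
\eqref{eq:adm} gives $|f(r)|\le K\sum_{k\ge1}\frac{r^{k+1}}{k(k+1)}\le Kr^2$. By
\eqref{eq:P1}, it follows that
\[
|\phi_n|\le KP_n^\sigma r_n\le K\int_{P_{n+1}}^{P_n}t^{\sigma-1}\,dt,
\qquad\text{hence}\qquad
\sum_{n\ge N}|\phi_n|\le\frac K\sigma P_N^\sigma.
\]
By \eqref{eq:P3} and the inequality $r\le\log\frac1{1-r}$, outside a finite set we
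also have
\begin{equation}\label{eq:der}
|\phi_n'|\le\frac{M_n^\nu}{P_n}\big(\nu|f(r_n)|+r_n|f'(r_n)|\big)
\le K_1P_n^{\sigma-1}\log\frac{P_n}{P_{n+1}},\qquad K_1=(\nu+1)K.
\end{equation}

Let $0\le x<y\le1$ and $h=y-x$, and let $N$ be the first index with $P_N(x)\le2h$.
Then $P_N(y)\le3h$ by \eqref{eq:P2}, so
\[
\sum_{n\ge N}|\phi_n(y)-\phi_n(x)|\le\frac{5K}\sigma h^\sigma.
\]
If $N=0$ we are done. Otherwise \eqref{eq:P2} gives $P_n>h$ on $[x,y]$ for all $n<N$.
On this interval, \eqref{eq:der} therefore yields
\[
\frac1{K_1}\sum_{n<N}|\phi_n'|
\le\sum_{n<N}\int_{P_{n+1}}^{P_n}\max\{t,h\}^{\sigma-1}\frac{dt}t
\le\int_h^1t^{\sigma-2}\,dt+h^{\sigma-1}\log^+\frac h{P_N}.
\]
Since $P_{N-1}$ does not vanish on $[x,y]$, this interval lies in one Farey interval
of generation $N-1$. Let $z_1,z_2,z_3$ be the endpoints and the mediant of the latter.
By \eqref{eq:P2}, $P_N(z)\ge\frac12\min_i|z-z_i|$ on $[x,y]$, and so
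\[
\int_x^y\log^+\frac h{P_N(z)}\,dz\le3\int_\R\log^+\frac{2h}{|s|}\,ds=12h.
\]
Consequently
\[
\sum_{n<N}|\phi_n(y)-\phi_n(x)|\le K_1\Big(h\int_h^1t^{\sigma-2}\,dt+12h^\sigma\Big)
=O(\omega(h)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Define
\[
\psi(r)=\log\frac1{1-r}-r^\nu\log^+\frac r{1-r},\qquad
f_0(r)=\psi(r)-\frac{(1+r)^\nu-1}\nu.
\]
On $[0,\frac12]$ we have $\psi(r)=-\log(1-r)$, and on $[\frac12,1)$ we have
$\psi(r)=(r^\nu-1)\log(1-r)-r^\nu\log r$. Thus $\psi$ is continuous on $[0,1]$ with
$\psi(0)=\psi(1)=0$, and $f_0$ is admissible by Remark~\ref{rk:adm}. In particular
$\psi\in\Cw$.

Let $x\in(0,1)$ be irrational. We subtract the series of Lemma~\ref{le:seq} term by
term. The initial terms give $L(1,a_0)+L(1,b_0)-L(1,x,m_0)=\psi(x)$. At step $n$ the
entry $M_n$ becomes $(1-r_n)M_n$, and $m_{n+1}=M_n\min\{r_n,1-r_n\}$. Hence
\[
L(a_n,a_{n+1})+L(b_n,b_{n+1})-L(m_n,m_{n+1})=M_n^\nu\psi(r_n)
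=M_n^\nu f_0(r_n)+\frac{s_n^\nu-s_{n+1}^\nu}\nu,
\]
where $s_n=a_n+b_n=(1+r_n)M_n$ and $s_{n+1}=M_n$. The sequence $s_n$ decreases from
$1$ to $0$, so the last terms add up to $1/\nu$. The identity of the theorem therefore
holds on $(0,1)\setminus\Q$ with
\begin{equation}\label{eq:R}
R(x)=\frac1\nu+\psi(x)+\sum_{n=0}^\infty M_n^\nu f_0(r_n).
\end{equation}
This includes the points where the series of Lemma~\ref{le:seq} diverge, because their
terms are nonnegative and the series of differences converges absolutely. By
Proposition~\ref{pr:main}, $R\in\Cw$ on $[0,1]$ and $R(0)=R(1)=1/\nu$. Since $\omega$
is increasing, the periodic extension of $R$ belongs to $\Cw$ on $\R$.

Finally, the series in \eqref{eq:R} is invariant under $x\mapsto1-x$. Thus, as
$h\to0^+$,
\begin{equation}\label{eq:sharp}
R(-h)-R(h)=\psi(1-h)-\psi(h)=\big(1-(1-h)^\nu\big)\log\frac{1-h}h\sim\nu h\log\frac1h.
\end{equation}
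So $R$ is not Lipschitz, and $\omega$ is optimal for $\nu\ge2$. No other continuous
function satisfies the identity, since $B_{1,\nu}$ is finite on the dense set of
numbers with bounded partial quotients.
\end{proof}

Formula \eqref{eq:sharp} is the known expression for the odd part of $B_{1,\nu}$; see
\cite[Section 2]{LM21} and \cite[Proposition 2.1]{BLM25}.

\begin{rmk}\label{rk:ext}
Let $F$ be even and $2\Z$-periodic, and suppose that $F=B_{1,\nu}+S$ on
$(0,1)\setminus\Q$, where $S\in\Cw$ on $[0,1]$. Put $S(-x)=S(x)+R(-x)-R(x)$ for
$x\in[0,1]$. This is consistent at $0$ and gives $S(-1)=S(1)$, so $S$ extends to a
$2\Z$-periodic function in $\Cw$. As $B_{1,\nu}+R$ is even, $F=B_{1,\nu}+S$ on all of
$\R\setminus\Q$. By \eqref{eq:sharp}, $S$ is not Lipschitz. It therefore suffices to
prove the identities of Theorems~\ref{main2} and \ref{main3} on $(0,1)$.
\end{rmk}

\section{The Brjuno function of the odd continued fraction}\label{sec:odd}

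The odd expansion is obtained from the regular one by insertions and singularizations
\cite{HK02}. We read these operations off the subtractive algorithm.

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $x\in(0,1)$ be irrational and let $(\beta_j)$ be its sequence for $A_{odd}$. For
$j\ge0$ write $(u,v)=(\beta_{j-1},\beta_j)$ and $u=kv+d$, with $k\ge1$ an integer and
$0<d<v$. Then $\beta_{j+1}=d$ if $k$ is odd, and $\beta_{j+1}=v-d$ if $k$ is even.
Call the pairs $\{v,u-iv\}$, $1\le i\le k$, the $j$th \emph{block}. Its last pair
$\{v,d\}$ is followed in the subtractive algorithm by $\{d,v-d\}$, the first pair of
the next block. Hence the sequence $\{a_n,b_n\}$ is the concatenation of the blocks.

Let $\mu_j$ be the smaller entry of the first pair of block $j$. It equals $\beta_j$
if $k\ge2$ and $\beta_{j+1}$ if $k=1$. Apart from a common initial part
$L(1,x,\mu_0)$, the functions $B_{odd,\nu}(x)$ and $B_{1,\nu}(x)$ are therefore the
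sums over $j$ of
\[
L(\mu_j,\beta_{j+1},\mu_{j+1})\qquad\text{and}\qquad L(\mu_j,d,\mu_{j+1}),
\]
respectively. These terms agree if $k$ is odd. If $k$ is even, then $\mu_j=v$ and
$\mu_{j+1}=\min\{d,v-d\}$. With $t=d/v$, their difference is then
\begin{equation}\label{eq:block}
v^\nu\big(\psi(t)-\psi(1-t)\big)=v^\nu\big(g(t)-g(1-t)\big),
\qquad g(r):=\psi(r)-r(1-r).
\end{equation}
The function $g$ is admissible by Remark~\ref{rk:adm}. Put
$\tilde g(r)=r^\nu g(2-1/r)$ for $r\ge\frac12$ and $\tilde g(r)=0$ for $r\le\frac12$.
Since $2-1/r\le r$, this function is admissible too. Both vanish at $0$ and $1$.

When $\{a_n,b_n\}$ is the $i$th pair of a block of length $k$, define
\[
\phi_n=\begin{cases}
M_n^\nu g(r_n)&\text{if $i=k$ and $i$ is even},\\
-M_n^\nu\tilde g(r_n)&\text{if $i<k$ and $i$ is odd},\\
0&\text{otherwise}.
\end{cases}
\]
For $i=k$ we have $M_n=v$ and $r_n=t$. For $i<k$ we have $m_n=v$ and
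$r_n=1/(k-i+t)$, which exceeds $\frac12$ only if $i=k-1$. So the sum of $\phi_n$ over
a block is zero for odd $k$ and is \eqref{eq:block} for even $k$.

A block ends as soon as $v$ is the larger entry, and the parity of its length decides
which entry of the next pair is the new $v$. Thus the case that defines $\phi_n$
depends only on the signs of $a_l-b_l$ for $l\le n$, that is, on the Farey interval of
generation $n+1$ containing $x$. At the endpoints of that interval $r_n\in\{0,1\}$, so
$\phi_n$ extends continuously to $[0,1]$. By Proposition~\ref{pr:main},
$R_{odd}=\sum_n\phi_n$ belongs to $\Cw$, and Remark~\ref{rk:ext} completes the proof.
\end{proof}

\section{The Brjuno functions of the even and odd-odd continued fractions}\label{sec:even}

For $u>v>0$ let $\rho\{u,v\}=\{|u-2v|,v\}$. This is the homogeneous form of Romik's
map, of which the even and odd-odd maps are accelerations \cite{KLL22}. Suppose that
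$u/v$ is irrational. Under iteration of $\rho$, the smaller entry stays equal to $v$
until the other has become $\operatorname{dist}(u,2v\Z)$. Hence, if $v_0,v_1,\dots$
are the smaller entries along the orbit of $\{u,v\}$, then
\begin{equation}\label{eq:rho}
L(u,v_0,v_1,\dots)=u^\nu B_{even,\nu}(v/u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $x\in(0,1)$ be irrational. The triple $\{a_n,b_n,a_n+b_n\}$ evolves by replacing
its largest element with the difference of the other two. Mark the element $1-x$ of
the first triple $\{x,1-x,1\}$, and let each new element be marked exactly when the
one it replaces was. Denote the marked element by $o_n$ and the others by $E_n>e_n$.

If $o_n=E_n+e_n$, the step keeps $E_n,e_n$ and gives $o_{n+1}=E_n-e_n$. Otherwise
$o_n=E_n-e_n$, and the step keeps $o_n$ and applies $\rho$ to $\{E_n,e_n\}$. In this
case it also applies $\rho$ to $\{E_n+e_n,E_n-e_n\}$, which becomes
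$\{E_n-e_n,|E_n-3e_n|\}$. Two steps of the first kind are never consecutive. So $e_n$
and $o_n$ run, with repetitions, through the smaller entries of the $\rho$-orbits of
$\{1,x\}$ and $\{1+x,1-x\}$. By \eqref{eq:rho},
\[
B_{even,\nu}(x)=L(1,e_0,e_1,\dots),\qquad B_{oo,\nu}(x)=L(1+x,o_0,o_1,\dots).
\]

Put $V_n=\frac1\nu(e_n+o_n/2)^\nu$, which decreases to $0$, and
\[
\phi_n=L(e_n,e_{n+1})+2^{-\nu}L(o_n,o_{n+1})-L(m_n,m_{n+1})-(V_n-V_{n+1}).
\]
Write $r=r_n$ and $r^*=\min\{r,1-r\}$. In units of $M_n$, the step takes the triple
$\{1+r,1,r\}$ to $\{1-r,1,r\}$, and there are three cases:
\[
\begin{array}{c|c|c|c}
o_n&o_{n+1}&(e_n,e_{n+1})&\phi_n/M_n^\nu\\\hline
1+r&1-r&(r,r)&f_1(r)\\
1&1&(r,r^*)&f_2(r)\\
r&r&(1,1-r)&f_3(r)
\end{array}
\]
Here
\begin{align*}
f_1(r)&=\Big(\frac{1+r}2\Big)^\nu\log\frac{1+r}{1-r}-r^\nu\log^+\frac r{1-r}
-\frac{(1+3r)^\nu-(1+r)^\nu}{2^\nu\nu},\\
f_2(r)&=-\frac{(1+2r)^\nu-(1+2r^*)^\nu}{2^\nu\nu},\qquad
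f_3(r)=\psi(r)-\frac{(2+r)^\nu-(2-r)^\nu}{2^\nu\nu}.
\end{align*}
All three are admissible by Remark~\ref{rk:adm}, and $f_2(1)=f_3(1)$.

Which of $a_n$, $b_n$, $a_n+b_n$ is marked depends only on the Farey interval of
generation $n$ containing $x$. Either $f_1$ is used on both sides of its mediant, or
$f_2$ is used on one side and $f_3$ on the other. As $r_n=1$ at the mediant and
$r_n=0$ at the endpoints, $\phi_n$ extends continuously to $[0,1]$. So
Proposition~\ref{pr:main} applies. Summing over $n$ and using Lemma~\ref{le:seq}, we
obtain the required identity on $(0,1)$ with
\begin{align*}
R_{even}(x)&=2^{-\nu}L(1+x,1-x)-L(x,m_0)+V_0+\sum_n\phi_n\\
&=f_1(x)+\frac{(1+3x)^\nu}{2^\nu\nu}+\sum_n\phi_n.
\end{align*}
This function belongs to $\Cw$, and Remark~\ref{rk:ext} extends it to $\R$.
\end{proof}

\begin{rmk}
The last formula gives $R_{even}(0)=2^{-\nu}/\nu$ and $R_{even}(1)=1/\nu+\log2$. Hence
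the restriction of $R_{even}$ to $(0,1)$ has no continuous $\Z$-periodic extension.
\end{rmk}

\end{document}
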